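\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\nC}{\mathbf{C}}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\nH}{\mathbf{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\BR}{BR}

\begin{document}

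\title{Graded Betti numbers of special curves of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ein and Lazarsfeld, the graded Betti numbers of a smooth curve embedded by a line bundle of sufficiently large degree are given by polynomials in the degree. Lee, Li and Park showed that degree $4g-3$ is large enough for a general curve of genus $g$, and the problem of an effective range for all curves remained open. We prove that there is no such range bounded by a polynomial in $g$. In every large even genus we construct a smooth curve with two line bundles of the same degree, at least $\exp\big(\frac16(\log g/\log\log g)^2\big)$, whose Betti tables differ. For the modules twisted by a line bundle of degree at most $2g-2$, we show that polynomiality can fail in degree at least $2^{g^{1/4}/4}$.
\end{abstract}

\maketitle

\section{Introduction}

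\noindent Let $C$ be a smooth complex projective curve of genus $g\geq 2$, and let $L$ be a line bundle on $C$ of degree $d\geq 2g+1$. Put $r:=d-g$, and denote by
$$
\kappa_{p,q}(C,L):=\dim K_{p,q}(C,L)
$$
the graded Betti numbers of the section ring of $L$. The shape of the Betti table is settled once $d$ exceeds a linear function of $g$. The row of weight two was described by Green \cite{Green84} and Green--Lazarsfeld \cite{GL88}. The row of weight one is the subject of the gonality conjecture. Ein--Lazarsfeld \cite{EL15} proved it for $d\gg0$, and linear bounds followed in the work of Rathmann \cite{Rathmann}, Farkas--Kemeny \cite{FK19} and Niu--Park \cite{NP}. As a result, for $d\geq 3g-2$ the positions of the nonzero entries depend only on $d$, $g$ and the gonality of $C$.

\medskip

The values of the entries, asked for in \cite[Problem 7.3]{EL12}, are a finer matter. Ein--Lazarsfeld \cite[Theorem C]{EL15} showed that, for fixed $C$ and $p$, the numbers $\kappa_{r-p,1}(C,L)$ and $\kappa_{r-p-1,2}(C,L)$ are polynomials in $d$ when $d\gg0$. Their proof rests on Serre vanishing and gives no bound on $d$. Lee--Li--Park \cite[Theorem 1.1]{LLP} recently found these polynomials for a general curve, and proved that they give the Betti numbers for all $d\geq 4g-3$. For hyperelliptic curves, $d\geq 2g+1$ suffices \cite[Section 3]{LLP}. As noted in \cite[Section 1]{LLP}, no effective range was known for an arbitrary curve.

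All of these results suggest that the range should be linear in $g$. Our main theorem shows that it is not even polynomial.

\begin{theorem}\label{thm:main1}
Let $g$ be a sufficiently large even integer, and put $p:=g/2+1$. There are a smooth curve $C$ of genus $g$ and a line bundle $L$ on $C$ of degree
$$
d\geq \exp\Big(\frac16\Big(\frac{\log g}{\log\log g}\Big)^2\Big)
$$
such that, for a general line bundle $L'$ of the same degree,
$$
\kappa_{r-p,1}(C,L)-\kappa_{r-p,1}(C,L')=\kappa_{r-p-1,2}(C,L)-\kappa_{r-p-1,2}(C,L')\geq r-p .
$$
\end{theorem}

Thus the Betti table, and with it the Boij--S\"oderberg decomposition, can keep depending on the line bundle long after the shape of the table has stabilized.

\medskip

The polynomials of Ein--Lazarsfeld come from geometry. Let $C_p$ be the $p$-th symmetric product, and let $\sG_{p,\omega_C}$ be the cokernel of the evaluation map of $\omega_C$ on $C_p$. This sheaf is supported on the divisors that move in a pencil. There is a natural map
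\begin{equation}\label{eq:EL}
K_{r-p,1}(C,L)^\vee\longrightarrow H^0(C_p,\sG_{p,\omega_C}\otimes N_{p,L}),
\end{equation}
which is bijective for $d\gg0$ (see Subsection \ref{subsec:sym} for the notation). The same method gives polynomials for the Betti numbers $\kappa_{p,q}(C,B;L)$ of the module twisted by any fixed line bundle $B$. For these two statements we obtain an exponential lower bound.

\begin{theorem}\label{thm:main2}
Let $g$ be a sufficiently large even integer, and put $p:=g/2+1$. There is a smooth curve $C$ of genus $g$ with the following properties.
\begin{enumerate}
\item The map \eqref{eq:EL} is not injective for some $L$ of degree at least $2^{g^{1/4}/4}$.
\item Let $x\in C$ be general. For some $L$ of degree at least $2^{g^{1/4}/4}$, one of the numbers $\kappa_{p,0}(C,\omega_C;L)$ and $\kappa_{p-1,0}(C,\omega_C(-x);L)$ differs from the value of the polynomial that computes it in large degree.
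\end{enumerate}
\end{theorem}

We prove lower bounds only. We do not determine the true growth of the threshold, and we do not know whether the bound in Theorem \ref{thm:main1} can be made exponential as well.

\medskip

Here is the idea of the proofs. We construct a curve with a pencil $A$ of degree $k=g/2$ at which the equations of $W^1_k(C)$ are prescribed up to a given order. Adding a base point to $A$ produces a connected component $Y$ of $W^1_{k+1}(C)$, which is a nonreduced structure on $C$. We choose the equations so that, as the base point moves, the transversal structure of $Y$ sees a pencil of hypersurfaces sweeping through the $2^a$ vertices of a cube. The Cayley--Bacharach property of the cube then gives a line bundle of degree $(2^a-1)(g-2)$ in the nilradical of $\sO_Y$ modulo torsion. By duality, this line bundle creates extra syzygies in a comparable degree.

The passage from syzygies to $C_p$ is that of \cite{EL15}. The use of the Buchsbaum--Rim complex, and the vanishing theorem for its terms, come from \cite{LLP}; here the complex is not exact, and its homology is the point. Our construction of pencils removes obstructions by attaching rational curves, as in Graber--Harris--Starr \cite{GHS03}, and is in the spirit of Vakil's Murphy's law \cite{Vakil06}.

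\medskip

Section \ref{sec:prelim} contains the background. In Section \ref{sec:pencils} we construct the curves, and in Section \ref{sec:thick} we describe the component $Y$. The two theorems are proved in Section \ref{sec:betti}.

\section{Preliminaries}\label{sec:prelim}

\noindent In this section $C$ is a smooth curve of genus $g\geq2$, and $L$ is a line bundle of degree $d\geq 4g-3$. In particular $H^1(C,L\otimes\omega_C^{-1})=0$. We fix an integer $p$ with $1\le p\le g-1$.

\subsection{Koszul cohomology}
For a line bundle $B$, let $K_{p,q}(C,B;L)$ be the Koszul cohomology of $\bigoplus_m H^0(C,B\otimes L^m)$, and let $\kappa_{p,q}(C,B;L)$ be its dimension. Green's duality theorem \cite[Theorem 2.c.6]{Green84} gives
$$
K_{r-p,1}(C,L)^\vee=K_{p-1,1}(C,\omega_C;L)\quad\text{and}\quad K_{r-p-1,2}(C,L)^\vee=K_{p,0}(C,\omega_C;L).
$$
The difference of the dimensions of these two spaces depends only on $d$, $g$ and $p$ \cite[Subsection 2.1]{LLP}.

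\subsection{Symmetric products}\label{subsec:sym}
We follow the notation of \cite{LLP}. The tautological bundle $E_{p,B}$ on $C_p$ has fiber $H^0(B|_\xi)$ at $\xi$, and $N_{p,B}:=\det E_{p,B}$. We have $N_{p,\omega_C}=\omega_{C_p}$. Under the addition map $C_{p-1}\times C\to C_p$, the bundle $N_{p,B}$ pulls back to $N_{p-1,B}\boxtimes B$ twisted by minus the incidence divisor. Write $\sF_{p,B}$ and $\sG_{p,B}$ for the kernel and the cokernel of
$$
\ev_{p,B}\colon H^0(C,B)\otimes\sO_{C_p}\longrightarrow E_{p,B}.
$$
If $\deg B<d$, then the kernel and the cokernel of
\begin{equation}\label{eq:evL}
H^0(C,B)\otimes H^0(C_p,N_{p,L})\longrightarrow H^0(C_p,E_{p,B}\otimes N_{p,L})
\end{equation}
are $K_{p,0}(C,B;L)$ and $K_{p-1,1}(C,B;L)$; see \cite[Lemma 1.1]{EL15} and \cite[Subsection 2.2]{LLP}. Hence $\kappa_{p,0}(C,B;L)=h^0(\sF_{p,B}\otimes N_{p,L})$, and the polynomial computing this number in large degree is $\chi(\sF_{p,B}\otimes N_{p,L})$. Since $N_{p,L}$ has no higher cohomology, there is an exact sequence
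\begin{equation}\label{eq:kernel}
0\longrightarrow H^1(\sF_{p,B}\otimes N_{p,L})\longrightarrow K_{p-1,1}(C,B;L)\longrightarrow H^0(\sG_{p,B}\otimes N_{p,L}).
\end{equation}
For $B=\omega_C$ the last arrow is \eqref{eq:EL}.

Put $V:=H^0(C,\omega_C)$ and $E:=E_{p,\omega_C}$. Let $\BR$ be the Buchsbaum--Rim complex of $\ev_{p,\omega_C}$ \cite[Appendix A2.6]{Eisenbud95}. Its terms are $\BR^0=E$, $\BR^{-1}=V\otimes\sO_{C_p}$ and
$$
\BR^{-j-2}=\wedge^{p+1+j}V\otimes S^jE^\vee\otimes\omega_{C_p}^{-1}\quad\text{for $0\le j\le g-p-1$}.
$$
It is split exact locally wherever $\ev_{p,\omega_C}$ is surjective. We need the following case of \cite[Proposition 3.1]{LLP}, which holds on every curve when $H^1(C,L\otimes\omega_C^{-1})=0$:
\begin{equation}\label{eq:LLP}
H^i(C_p,S^jE^\vee\otimes\omega_{C_p}^{-1}\otimes N_{p,L})=0\quad\text{for $i>j\geq 0$}.
\end{equation}

\begin{lemma}\label{lem:hyper}
We have $K_{r-p,1}(C,L)^\vee=\nH^0(C_p,\BR\otimes N_{p,L})$.
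\end{lemma}

\begin{proof}
By \eqref{eq:LLP}, the terms $\BR^{-j-2}$ contribute to the hypercohomology spectral sequence only in total degree at most $-2$. The term $\BR^{-1}$ contributes only through $H^0$. So $\nH^0$ is the cokernel of \eqref{eq:evL}.
\end{proof}

\subsection{Brill--Noether loci}\label{subsec:BN}
Let $u\colon C_p\to\Pic^p(C)$ be the Abel--Jacobi map. The degeneracy scheme $C^1_p$ of $\ev_{p,\omega_C}$ is the inverse image of $W^1_p(C)$ \cite[Proposition IV.3.4]{ACGH85}. Away from $W^2_p(C)$, it is a $\nP^1$-bundle over $W^1_p(C)$, and $\sG_{p,\omega_C}$ is a line bundle on it.

Let $A$ be a base point free line bundle of degree $k$ with $h^0(A)=2$, and put $M:=\omega_C\otimes A^{-2}$. Near $A$, the cohomology of the Poincar\'e bundle is computed by a holomorphic matrix
$$
\phi\colon(\Pic^k(C),A)\longrightarrow\big(\Hom(H^0(A),H^1(A)),0\big).
$$
The zero scheme of $\phi$ is $W^1_k(C)$, and its differential at $A$ is dual to the Petri map \cite[Section IV.4]{ACGH85}. Fix a basis $\psi_0,\psi_1$ of $H^0(A)$. By the base point free pencil trick,
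\begin{equation}\label{eq:petri}
\varphi\longmapsto \psi_1\otimes\psi_0\varphi-\psi_0\otimes\psi_1\varphi
\end{equation}
identifies $H^0(M)$ with the kernel of the Petri map. So each $\varphi\in H^0(M)$ gives an equation $\langle\varphi,\phi\rangle$ of $W^1_k(C)$ without linear term.

\section{Pencils with prescribed equations}\label{sec:pencils}

\noindent Fix integers $n\geq1$ and $D\geq2$. Let $t=(t_1,\ldots,t_n)$ be variables, and put
$$
\fm:=(t_1,\ldots,t_n),\qquad\Lambda:=\nC[t]/\fm^{D+1},\qquad\nu:=\dim\Lambda=\binom{n+D}{D}.
$$
The goal of this section is the following existence result. Its bound on the genus is essential for us.

\begin{proposition}\label{prop:exist}
Let $h_1,\ldots,h_{n+2}\in\fm^2$, and let $g=2k\geq 40n\nu$. There are a smooth curve $C$ of genus $g$, a base point free line bundle $A$ of degree $k$ with $h^0(A)=2$, a basis $\varphi_1,\ldots,\varphi_{n+2}$ of $H^0(M)$, and local coordinates $(t,z)=(t_1,\ldots,t_n,z_1,\ldots,z_{g-n})$ on $\Pic^k(C)$ centered at $A$, with the following properties.
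\begin{enumerate}
\item In suitable linear coordinates on its target, $\phi=(z,s_1,\ldots,s_{n+2})$, where $s_i=\langle\varphi_i,\phi\rangle$ and $s_i(t,0)\equiv h_i\bmod\fm^{D+1}$.
\item The sections $\varphi_{n+1}$ and $\varphi_{n+2}$ have no common zero.
\end{enumerate}
\end{proposition}

We work with families of maps $F\colon X\times T\to\nP^1$. Here $X$ is a nodal curve and $T$ is a neighborhood of $0\in\nC^n$, which we shrink freely. Write $f$ for the map at $t=0$, and $\Theta$ for the tangent bundle of $\nP^1$. For $x\in X$, we regard $F(x)$ as a function of $t$. Call the family \emph{versal} if the Kodaira--Spencer map
$$
T_0T\longrightarrow H^0(X,f^*\Theta)/H^0(\nP^1,\Theta)
$$
is bijective.

Let $x,y,y'$ be smooth points with distinct images under $f$. To \emph{attach a sheet} at $(x,y,y')$ is to glue a copy of $\nP^1$ to $X$, identifying $0,1,\infty$ with $x,y,y'$. The family extends uniquely with degree one on the new component. The genus grows by $2$ and the degree by $1$. The cohomology of $F^*\Theta$ does not change, because $\sO_{\nP^1}(2-3)$ has none. If the three images are finite, the derivative at $0$ of the map on the new component is
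$$
\gamma(x,y,y'):=\frac{(F(y)-F(x))(F(y')-F(x))}{F(y')-F(y)}.
$$

\begin{lemma}\label{lem:span}
There is a versal family of maps of degree $k'\leq5n\nu$ on a smooth curve $C'$, with $H^1(C',f^*\Theta)=0$, and a point $x\in C'$ such that the functions $\gamma(x,y,y')$ span $\Lambda$ as $y$ and $y'$ vary.
\end{lemma}

\begin{proof}
Start with $P_0=\nP^1$, mapped by the identity. For $1\le i\le n$, glue a rational curve $P_i$ to $P_0$ at two general points. Map $P_i$ with degree one so that a chosen third point goes to $t_i$. This family is versal and has $H^1(f^*\Theta)=0$. Attaching sheets preserves both properties.

A sheet attached at three general points of a component takes the same values as that component. A sheet attached at points with values $\ell,\ell',\infty$ takes all the values $(1-\theta)\ell+\theta\ell'$ with $\theta\ne0,1$ at smooth points. Begin with a general constant and combine it in turn with $t_1,\ldots,t_n$. Each step uses a copy of $P_i$, a copy of $P_0$ and one further sheet. So $3n$ sheets produce a smooth point $y$ at which $F(y)$ is a general affine function $\ell$ of $t$.

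Let $x,y'\in P_0$ be the points $0$ and $1$. Then $\gamma(x,y,y')=\ell/(1-\ell)$. Write $\ell=c+\theta\ell_0$, with $\ell_0$ a linear form, and expand in $\theta$. We see that the span of these functions contains every power $\ell_0^j$, so it is $\Lambda$. Therefore $\nu$ general affine functions give a basis of $\Lambda$. They are realized on a curve with $1+n+3n\nu\le5n\nu$ components.

Finally, choose a smoothing of this curve. Since $H^1(f^*\Theta)=0$, the family $F$ extends over the smoothing, and so do the finitely many points used. All the required conditions are open.
\end{proof}

\begin{lemma}\label{lem:cover}
There is a versal family on a smooth curve $C_0$, of degree $k_0\le10n\nu$ and genus $2k_0$, with the spanning property of Lemma \ref{lem:span}, such that $\omega_{C_0}\otimes f^*\Theta^{-1}$ is base point free with $n+2$ independent sections.
\end{lemma}

\begin{proof}
Let $H:=f^*\Theta$ on $C'$, so that $h^0(H)=n+3$ and $h^1(H)=0$. The members of the linear systems $|H(x)|$, for $x\in C'$, depend on at most $n+4$ parameters. Thus a general effective divisor $\Delta$ of degree $2n+5$ lies in none of them. That is, $\delta=\sO_{C'}(\Delta)$ satisfies
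\begin{equation}\label{eq:delta}
H^0(C',H\otimes\delta^{-1}(x))=0\quad\text{for all $x\in C'$}.
\end{equation}
This condition is open in $\delta$. After moving $2\Delta$ slightly, we may assume that $|\delta^2|$ contains a reduced divisor. Let $C_0\to C'$ be the associated double cover, and pull back the family.

By \eqref{eq:delta}, $H$ acquires no new sections, so the family remains versal. The bundle $\omega_{C_0}\otimes H^{-1}$ is the pullback of $\omega_{C'}\otimes\delta\otimes H^{-1}$, which is base point free by \eqref{eq:delta} and Serre duality. Moreover
$$
h^1(C_0,H)=h^1(C',H\otimes\delta^{-1})=(2n+5)-(n+3)=n+2 .
$$
Hence $\chi(C_0,H)=1$, and the genus of $C_0$ is $2k_0$, where $k_0=2k'$. The spanning property is inherited from $C'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Attach $k-k_0$ sheets to $C_0$ at general triples of points. We obtain a stable curve $X$ of genus $g=2k$ with a versal family $F$ of degree $k$. The number of sheets satisfies
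$$
k-k_0\geq10n\nu\geq\max\{k_0,\,2(n+2)\nu\}.
$$
Put $A_0:=f^*\sO_{\nP^1}(1)$. A section of $A_0|_{C_0}$ outside the pencil does not extend over a general sheet. Since $h^0(C_0,A_0)\le k_0+1$, it follows that $h^0(X,A_0)=2$.

\medskip
\noindent\emph{Step 1: the jet map.}
Let $(X_b)_{b\in\Sigma}$ be the Kuranishi family of $X=X_0$. On a neighborhood of $A_0$ in the relative Picard space, the cohomology of the Poincar\'e bundle is computed by a $(k+1)\times2$ matrix $\phi$ that vanishes at $A_0$. Near $A_0$, the zero scheme of $\phi$ parametrizes deformations of $(X,f)$ up to automorphisms of $\nP^1$. By versality, its fiber over $b=0$ is smooth and is identified with $T$.

Thus $g-n$ of the $g+2$ entries of $\phi$ can be taken as coordinates $z$. Complete them by functions $t$, extending the coordinates of $T$, to coordinates along the fibers. Denote the other $n+2$ entries by $s(t,z,b)$. Then $s(t,0,0)=0$. Define
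$$
j\colon\Sigma\longrightarrow\Lambda^{n+2},\qquad j(b):=s(t,0,b)\bmod\fm^{D+1}.
$$
We claim that \emph{$dj_0$ is surjective, and remains so on each hyperplane of $T_0\Sigma$ given by preserving one node.}

As $s(t,0,0)=0$, a vector $v\in T_0\Sigma$ is killed by $dj_0$ if and only if the map $F\colon X\times\Spec\Lambda\to\nP^1$ extends over the first-order deformation $v$ of $X$. Hence $dj_0$ has the same kernel as the obstruction map
$$
o\colon T_0\Sigma\longrightarrow H^1(X\times\Spec\Lambda,F^*\Theta)=H^1(C_0\times\Spec\Lambda,F^*\Theta).
$$
The target is a free $\Lambda$-module of rank $n+2$, because versality makes $h^0(F^*\Theta)$ constant on $T$. The targets of $o$ and $dj_0$ thus have the same dimension, and it suffices to prove the claim for $o$.

Consider the node $x$ of the sheet attached at $(x,y,y')$, with coordinates $\zeta$ on $C_0$ and $w$ on the sheet. Let $v$ be the first-order smoothing $\zeta w=\varepsilon$. If $F$ equals $F_1(\zeta)$ and $F_2(w)$ on the two branches, then $F_1(\zeta)+F_2(w)-F_2(0)$ is a local extension. On the punctured $\zeta$-disc it equals $F_1(\zeta)+\varepsilon F_2'(0)/\zeta$. Therefore, up to sign,
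$$
o(v)=\gamma(x,y,y')\,e_x ,
$$
where $e_x\in H^1(C_0\times\Spec\Lambda,F^*\Theta)$ is the class of the polar part $1/\zeta$ at $x$.

As $x$ ranges over any nonempty open subset of $C_0$, the classes $e_x$ span this module modulo $\fm$, by Serre duality. So they generate it. By the spanning property, the vectors $\gamma(x,y,y')e_x$ span the module over $\nC$. Consequently $(n+2)\nu$ general triples give a basis. We have attached two disjoint sets of that many sheets, and the claim follows.

\medskip
\noindent\emph{Step 2: smoothing.}
By the claim, $j^{-1}(0)$ is smooth at $0$ and contains a disc on which the smoothing parameter of every node has a simple zero. The family of curves over this disc has smooth total space. The point $(t,z)=(0,0)$ defines a line bundle $\mathscr A$ on it, whose restriction $A_b$ to each fiber is base point free with two sections.

Twist $\omega\otimes\mathscr A^{-2}$ by minus the sum of the attached sheets. The resulting line bundle restricts to $\omega_{C_0}\otimes A_0^{-2}$ on $C_0$, and has degree $2$ on each sheet. So every section on $C_0$ extends uniquely to $X$. A general triple imposes independent conditions on the $n+2\geq3$ sections. By Lemma \ref{lem:cover}, the restriction to $X$ is therefore base point free with $n+2$ sections.

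On a nearby smooth fiber, $d\phi$ has rank $g-n$ at $A_b$, so $M_b:=\omega_{X_b}\otimes A_b^{-2}$ also has $n+2$ sections. Hence the sections on $X$ extend, and $M_b$ is base point free. Fix such a point $b_1\in j^{-1}(0)$, close enough to $0$ that $j$ is a submersion there.

\medskip
\noindent\emph{Step 3: prescribing the jets.}
Let $b$ be near $b_1$, and suppose that $j(b)$ has no constant or linear terms. Subtract from each entry of $s$ its linear part in $z$. This does not change $s(t,0,b)$. The resulting linear functionals form a basis of the kernel of the Petri map, hence of $H^0(M_b)$, and the basis varies continuously with $b$.

Choose a general $\Gamma\in\mathrm{GL}_{n+2}(\nC)$. After we apply $\Gamma$ to the basis at $b_1$, the last two sections have no common zero, since $M_{b_1}$ is base point free. For small $\epsilon\ne0$ there is $b$ near $b_1$ with $j(b)=\epsilon\,\Gamma^{-1}(h_1,\ldots,h_{n+2})$. Take $C=X_b$ and $A=A_b$, and transform the basis by $\epsilon^{-1}\Gamma$. Then (1) and (2) hold.
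\end{proof}

\section{A thick curve of pencils}\label{sec:thick}

\noindent In this section we choose the equations. Fix integers $D\geq3$ and $a,m\geq1$ with
\begin{equation}\label{eq:sigma}
\sigma:=m(D-2)=a+D-1,
\end{equation}
and put $n:=a+m$. Name the variables $t$ as $v_1,\ldots,v_a,w_1,\ldots,w_m$, and set $\lambda:=w_1+\cdots+w_m$. Let $h_1,\ldots,h_n$ be the forms
$$
v_1^2-\lambda^2,\ \ldots,\ v_a^2-\lambda^2,\quad w_1^{D-1},\ \ldots,\ w_m^{D-1}.
$$
They define an Artinian complete intersection $R$ of dimension $2^a(D-1)^m$ and socle degree $a+\sigma$. For general constants $c_i$, put
$$
h_{n+1}:=\lambda^D\quad\text{and}\quad h_{n+2}:=(\lambda+c_1v_1+\cdots+c_av_a)^D .
$$
Note that $h_1,\ldots,h_n$ have degree less than $D$. On $\nP^1$ with coordinates $[x_1:x_2]$, multiplication by $x_1h_{n+2}-x_2h_{n+1}$ gives maps
$$
G_i\colon R_{i-D}\otimes\sO_{\nP^1}(-1)\longrightarrow R_i\otimes\sO_{\nP^1}.
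$$

\begin{lemma}\label{lem:cube}
The map $G_i$ is injective for $i\le\sigma$ and generically surjective for $i>\sigma$. The line bundle $\sO_{\nP^1}(2^a-1)$ is a direct summand of $\coker G_\sigma$.
\end{lemma}

\begin{proof}
In the variables $v_i':=c_iv_i$, the quadrics are $v_i'^2-c_i^2\lambda^2$. As $c\to0$, the algebra $R$ degenerates flatly to a monomial complete intersection, and $h_{n+2}$ becomes the $D$-th power of the sum of the variables. The limit is the cohomology ring of a product of projective spaces, so the hard Lefschetz theorem applies to it (cf.\ \cite{Stanley80}). It follows that, for general $c$, multiplication by $h_{n+2}$ from $R_{i-D}$ to $R_i$ is injective if $2i-D\le a+\sigma$ and surjective if $2i-D\geq a+\sigma$. By \eqref{eq:sigma}, $a+\sigma=2\sigma-D+1$. This proves the first assertion.

Put $S:=\nC[v,\lambda]/(v_1^2-\lambda^2,\ldots,v_a^2-\lambda^2)$ and $R':=\nC[w]/(w_1^{D-1},\ldots,w_m^{D-1})$, so that $R=S\otimes_{\nC[\lambda]}R'$. The algebra $R'$ has socle degree $\sigma$, and $\lambda^\sigma\neq0$ in $R'$. Since $\nC[\lambda]/(\lambda^{\sigma+1})$ is self-injective, it is a graded direct summand of the $\nC[\lambda]$-module $R'$. Hence $S/(\lambda^{\sigma+1})$ is a graded direct summand of the $S$-module $R$. Both $h_{n+1}$ and $h_{n+2}$ lie in $S$, and $\sigma-D=a-1$. So $G_\sigma$ has a direct summand
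\begin{equation}\label{eq:cube}
S_{a-1}\otimes\sO_{\nP^1}(-1)\longrightarrow S_\sigma\otimes\sO_{\nP^1}.
\end{equation}

Set $\lambda=1$. Then $S_\sigma$ is the space of all functions on the cube $\{\pm1\}^a$, and $S_{a-1}$ is the hyperplane of functions orthogonal to $v_1\cdots v_a$. No nonzero function in this hyperplane is supported at a single vertex. For general $c$, the function $h_{n+2}$ takes distinct values at the vertices, so each member of the pencil vanishes at no more than one vertex. Thus \eqref{eq:cube} is injective on every fiber. The two ranks are $2^a-1$ and $2^a$, so the cokernel is $\sO_{\nP^1}(2^a-1)$.
\end{proof}

For the rest of the paper, $g=2k\geq40n\nu$, and $(C,A)$ is given by Proposition \ref{prop:exist} for these forms $h_i$. The sections $\varphi_{n+1},\varphi_{n+2}$ define a finite map $\pi\colon C\to\nP^1$ with $\pi^*\sO_{\nP^1}(1)=M$, and $\deg M=g-2$. The bundle $\omega_C\otimes A^{-1}=M\otimes A$ is base point free, so $h^0(A(x))=2$ for every $x\in C$. We identify $C$ with the curve $\{A(x)\mid x\in C\}$ in $W^1_{k+1}(C)$.

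\begin{proposition}\label{prop:thick}
The curve $C$ is the support of a connected component $Y$ of the scheme $W^1_{k+1}(C)$. If $I\subset\sO_Y$ is the ideal of $C$, there are surjections
$$
\pi^*\coker G_i\longrightarrow I^i/I^{i+1}\quad\text{for $i\geq0$},
$$
which are isomorphisms for $i\le\sigma$.
\end{proposition}

\begin{proof}
Fix $x_0\in C$, and choose the basis of $H^0(A)$ so that $\psi_0(x_0)\neq0$. Consider the smooth map
$$
\Pic^k(C)\times C\longrightarrow\Pic^{k+1}(C),\qquad(\xi,x)\longmapsto\xi(x).
$$
Near $(A,x_0)$, the cohomology of $\xi(x)$ is computed by the matrix $\phi(\xi)$ with one more column $\eta(\xi,x)$. Here $\eta(A,x)\in H^1(A)$ is the nonzero class of a simple pole at $x$. The inverse image of $W^1_{k+1}(C)$ is the scheme where this matrix has rank one. It is given by
$$
\phi(\xi)=\alpha\otimes\eta(\xi,x),
$$
where $\alpha\in H^0(A)^\vee$ is an auxiliary unknown, determined by $(\xi,x)$.

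Along the fiber through $(A,x_0)$ we have $\xi=A(x_0-x)$. The derivative of $\phi$ in this direction is cup product with the class in $H^1(\sO_C)$ of a simple pole at $x_0$. Hence the derivative of $\alpha$ is a nonzero multiple of evaluation at $x_0$. The equation $\alpha(\psi_0)=0$ therefore cuts out a slice transversal to the fibers, and this slice is locally isomorphic to $W^1_{k+1}(C)$.

On the slice put $\tau:=\alpha(\psi_1)$. The components $z$ of the equation have the form $z=\tau\cdot(\text{holomorphic function})$, and can be solved for $z$. The functions $s_i$ have no linear terms. So the remaining equations become
\begin{equation}\label{eq:local}
s_i(t,0)=\tau\,\eta_i(t,\tau,x)\quad\text{for $1\le i\le n+2$}.
\end{equation}
By \eqref{eq:petri}, $\eta_i(0,0,x)=\psi_0(x)\varphi_i(x)$ in local trivializations.

Suppose that $\varphi_{n+1}(x_0)\ne0$; the case $\varphi_{n+2}(x_0)\neq0$ is symmetric. The equation with $i=n+1$ can be solved for $\tau$, and gives $\tau\in(t)^D$. What is left is a system of $n+1$ equations in $(t,x)$. Their initial forms in $t$ are
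$$
h_1,\ \ldots,\ h_n,\quad h_{n+2}-\frac{\varphi_{n+2}(x)}{\varphi_{n+1}(x)}\,h_{n+1}.
$$
The first $n$ of these vanish simultaneously only at $t=0$. Thus $C$ is open and closed in the support of $W^1_{k+1}(C)$, and $I$ is generated by $t_1,\ldots,t_n$.

Since $\tau$ and $z$ lie in $I^2$, the classes of the $t_i$ in $I/I^2$ do not depend on the slice. Indeed, they are the coordinates on the first-order neighborhood of $C$ in $W^1_k(C)\times C$. The initial forms above then give the required surjections globally.

As $h_1,\ldots,h_n$ is a regular sequence, the quotient by the first $n$ equations has associated graded ring $R\otimes\sO_C$. By Lemma \ref{lem:cube}, the last initial form is injective on the pieces of degree at most $\sigma-D$. So there are no further relations in degrees at most $\sigma$.
\end{proof}

In particular, every $I^i/I^{i+1}$ is globally generated. Let $\sE$ be the quotient of $\sO_Y$ by its largest subsheaf of finite length, and let $\sS\subset\sE$ be the subsheaf annihilated by $I$. Then $\sS$ is a vector bundle on $C$. Denote by $e$ the largest degree of a line subbundle of $\sS$.

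\begin{corollary}\label{cor:socle}
We have $e\geq(2^a-1)(g-2)$. If $2(D-1)^m\le g$, then $\Hom(Q,\sS)=0$ for a general $Q\in\Pic^e(C)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:cube} and Proposition \ref{prop:thick}, $I^{\sigma+1}$ has finite length. So $I^\sigma\sE$ is contained in $\sS$, and it is the quotient of $\pi^*\coker G_\sigma$ by its torsion. It therefore contains $M^{2^a-1}$, which gives the first assertion.

Let $\sS'\subset\sS$ be the sum of all line subbundles of degree $e$, and let $\rho$ be its rank. Then $\deg\sS'\geq\rho e$. To bound this degree from above, define the degree of a coherent sheaf on $Y$ as its Euler characteristic minus $\chi(\sO_C)$ times its generic length. This is additive. It is nonnegative on sheaves of finite length. It is also nonnegative on quotients of $\sO_Y$, because their graded pieces are globally generated. Hence $\deg\sS'\le\deg\sO_Y$. The surjections of Proposition \ref{prop:thick} have kernels of finite length, and the image of $\pi^*G_i$ is a quotient of $R_{i-D}\otimes M^{-1}$. Thus
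$$
\rho e\le\deg\sO_Y\le\sum_i\deg\pi^*\coker G_i\le(g-2)\dim R=(g-2)\,2^a(D-1)^m .
$$
It follows that $\rho\le2(D-1)^m\le g$.

We finish with the usual bound on families of maximal subbundles (cf.\ \cite{MS85}). Let $\mathcal Q$ be the projective Quot scheme of rank one subsheaves of $\sS'$ of degree $e$. They are all subbundles, by maximality. Taking the fiber at a point $x\in C$ gives a morphism from $\mathcal Q$ to the space $\nP^{\rho-1}$ of lines in $\sS'_x$. The pullbacks of $\sO(1)$ under these morphisms are numerically equivalent. So a curve contracted by one of them is contracted by all, which is impossible. Hence $\dim\mathcal Q\le\rho-1<g$, and $\mathcal Q$ does not dominate $\Pic^e(C)$.
\end{proof}

\section{Graded Betti numbers}\label{sec:betti}

\noindent We keep the curve of Section \ref{sec:thick}, and put $p:=k+1$ and $J:=\Pic^p(C)$. Set
$$
d:=e+4g-4-k .
$$
By Corollary \ref{cor:socle}, $d\geq4g-3$ and $d\geq2^a$. For $L\in\Pic^d(C)$, write $Q_L:=L\otimes A\otimes\omega_C^{-2}$. The map $L\mapsto Q_L$ is a bijection onto $\Pic^e(C)$.

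\begin{proposition}\label{prop:betti}
Let $L\in\Pic^d(C)$ be such that $\Hom(Q_L,\sS)\neq0$.
\begin{enumerate}
\item The map \eqref{eq:EL} is not injective.
\item If $2(D-1)^m\le g$, then $\kappa_{r-p,1}(C,L)\geq\kappa_{r-p,1}(C,L')+r-p$ for a general $L'\in\Pic^d(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For now let $L\in\Pic^d(C)$ be arbitrary. Consider the complexes
$$
\sK_L:=Ru_*(\BR\otimes N_{p,L})\quad\text{and}\quad\sD_L:=Ru_*(\BR^\vee\otimes\omega_{C_p}\otimes N_{p,L}^{-1})[p]
$$
on $J$. By Grothendieck duality, $\sK_L=R\mathscr{H}om(\sD_L,\sO_J)[g]$. By Lemma \ref{lem:hyper} and Serre duality,
$$
\kappa_{r-p,1}(C,L)=\dim\nH^0(\sK_L)=\dim\nH^0(\sD_L).
$$
Both complexes are supported on $W^1_p(C)$. Since $Y$ is a connected component, they split as $\sK_L'\oplus\sK_L''$ and $\sD_L'\oplus\sD_L''$, with the first summands supported on $C$ and the second ones away from $C$. Changing $L$ within $\Pic^d(C)$ tensors all these complexes with an element of $\Pic^0(J)$.

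We compute the top cohomology sheaf of $\sD'_L$. As $g-p-1=k-2$, the complex $\BR^\vee$ ends in degree $k$, and its last cohomology sheaf is $S^{k-2}\sG_{p,\omega_C}\otimes\omega_{C_p}$. Over $Y$, the map $u$ is a $\nP^1$-bundle $Z\to Y$, and $\sG:=\sG_{p,\omega_C}|_Z$ is a line bundle. Hence $\sH^i(\sD_L')=0$ for $i>0$, and
$$
\sV_L:=\sH^0(\sD'_L)=R^1u_*\big(\sG^{k-2}\otimes\omega_{C_p}^2\otimes N_{p,L}^{-1}\big).
$$

The reduced scheme of $Z$ is $|A|\times C$, embedded by addition. On it, the incidence divisor has class $\sO(1)\boxtimes A$. For $B=L$ and $B=\omega_C$, the bundle $N_{p,B}$ restricts to $\sO(\chi(B)-p)\boxtimes(B\otimes A^{-1})$. The surjection $E_{p,\omega_C}\to E_{k,\omega_C}$ on $|A|\times C$ identifies $\sG$ with the pullback of $\sG_{k,\omega_C}|_{|A|}=\sO(-2)$. Therefore
$$
\big(\sG^{k-2}\otimes\omega_{C_p}^2\otimes N_{p,L}^{-1}\big)\big|_{|A|\times C}=\sO(-(r-p+1))\boxtimes Q_L^{-1}.
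$$
So $\sV_L$ is locally free on $Y$, and $\sV_L|_C$ is the direct sum of $r-p$ copies of $Q_L^{-1}$.

The inclusion $\sS\subset\sE$ now shows that
\begin{equation}\label{eq:yes}
h^0(\sE\otimes\sV_L)\geq r-p\quad\text{if $\Hom(Q_L,\sS)\neq0$}.
\end{equation}
Conversely, let $s$ be a nonzero section of $\sE\otimes\sV_L$, and let $i$ be maximal with $I^is\neq0$. Multiplication by $s$ is a nonzero map $I^i/I^{i+1}\to\sS\otimes\sV_L$, and its source is globally generated. Thus
\begin{equation}\label{eq:no}
h^0(\sE\otimes\sV_L)=0\quad\text{if $\Hom(Q_L,\sS)=0$}.
\end{equation}

\medskip
\noindent(1) The complex $\sD_L'$ has one-dimensional support and lies in degrees at most $0$. Hence the lowest cohomology sheaf of $\sK_L'$ is
$$
\sH^{-1}(\sK'_L)=\mathscr{E}xt^{g-1}(\sV_L,\sO_J)=\mathscr{E}xt^{g-1}(\sE\otimes\sV_L,\sO_J).
$$
The sheaf $\sE\otimes\sV_L$ is Cohen--Macaulay of dimension one. So $H^1(\sH^{-1}(\sK_L'))$ is dual to $H^0(\sE\otimes\sV_L)$, and it is nonzero by \eqref{eq:yes}. Since $\sK'_L$ is supported on a curve, this space is the kernel of $\nH^0(\sK_L')\to H^0(\sH^0(\sK_L'))$. The map \eqref{eq:EL} is induced by $\BR\to\sG_{p,\omega_C}$, so it factors through $H^0(\sH^0(\sK_L))$. Therefore it is not injective.

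\medskip
\noindent(2) Because $\sD'_L$ is supported on a curve, its hypercohomology spectral sequence degenerates. Let $l$ be the length of the kernel of $\sO_Y\to\sE$. Then
$$
\kappa_{r-p,1}(C,L)=h^0(\sE\otimes\sV_L)+l(r-p)+h^1(\sH^{-1}(\sD_L'))+\dim\nH^0(\sD_L'').
$$
The last two terms are dimensions of cohomology groups of fixed complexes twisted by $\Pic^0(J)$. They are upper semicontinuous in $L$, and so are minimal at a general $L'$. The first term is at least $r-p$ at the given $L$, by \eqref{eq:yes}. It vanishes at a general $L'$, by Corollary \ref{cor:socle} and \eqref{eq:no}.
\end{proof}

By the definition of $e$, a line bundle $L$ as in Proposition \ref{prop:betti} exists. It remains to choose the parameters.

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Put
$$
D:=\Big\lfloor\frac{\log g}{2\log\log g}\Big\rfloor,\qquad m:=D,\qquad a:=D^2-3D+1 .
$$
Then \eqref{eq:sigma} holds, $n=(D-1)^2$, and $D^{2D}\le g$. For large $g$ we have $D\geq7$, so
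$$
40n\nu\le\frac{40D^2\cdot D^{2D}}{D!}\le g\quad\text{and}\quad2(D-1)^m\le g .
$$
Thus the construction applies, and Proposition \ref{prop:betti} (2) gives the inequality for $\kappa_{r-p,1}$. The difference $\kappa_{r-p,1}-\kappa_{r-p-1,2}$ is the same for $L$ and $L'$. Finally $d\geq2^{D^2-3D+1}$, and $(\log2)/4>1/6$. This gives the stated bound on $d$ for large $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Put
$$
D:=3,\qquad a:=\lfloor g^{1/4}/4\rfloor,\qquad m:=a+2 .
$$
Then \eqref{eq:sigma} holds and $n=2a+2$. For large $g$ we have $40n\nu\le7(n+3)^4\le g$ and $d\geq(2^a-1)(g-2)\geq2^{g^{1/4}/4}$. Assertion (1) is Proposition \ref{prop:betti} (1). By \eqref{eq:kernel}, it says that
\begin{equation}\label{eq:H1}
H^1(C_p,\sF_{p,\omega_C}\otimes N_{p,L_0})\neq0\quad\text{for some $L_0\in\Pic^d(C)$}.
\end{equation}

For a general $x\in C$, the divisor $x+C_{p-1}$ contains no associated point of $\sG_{p,\omega_C}$. So the restriction of $\sF_{p,\omega_C}$ to this divisor is the kernel of the restricted evaluation map, which is $\sF_{p-1,\omega_C(-x)}$. For every $L$ we obtain an exact sequence
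$$
0\longrightarrow\sF_{p,\omega_C}\otimes N_{p,L}\longrightarrow\sF_{p,\omega_C}\otimes N_{p,L(x)}\longrightarrow\sF_{p-1,\omega_C(-x)}\otimes N_{p-1,L}\longrightarrow0 .
$$
Suppose that both Betti numbers in (2) agree with their polynomials whenever $\deg L\geq d$. For such $L$, each of the three sheaves has $h^0=\chi$, so the sequence is exact on global sections. Hence $H^1(\sF_{p,\omega_C}\otimes N_{p,L_0})$ injects into $H^1(\sF_{p,\omega_C}\otimes N_{p,L_0(ix)})$ for every $i\geq0$. The latter group vanishes for $i\gg0$, because $x+C_{p-1}$ is ample. This contradicts \eqref{eq:H1}, and proves (2).
\end{proof}

\end{document}
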